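\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Note on Counting Eulerian Circuits Modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of Eulerian circuits of an undirected graph is easy to compute
modulo 8. We prove that it is $\oplus$P-hard to compute modulo 16, and
Mod$_p$P-hard modulo each odd prime $p$, even for simple 4-regular planar
graphs. This settles every fixed modulus, and yields running-time lower bounds
that are tight under the randomized Exponential Time Hypothesis.
\end{abstract}

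\section{Introduction}

Few questions about a graph are easier than whether it has an Eulerian
circuit, and if the graph is directed then even the number of circuits is
given by a determinant. For undirected graphs no such formula can be expected:
Brightwell and Winkler \cite{BW} proved that counting Eulerian circuits is
\#P-complete. Creed \cite{Cr} extended their theorem to planar graphs, and Ge
and \v{S}tefankovi\v{c} \cite{GS} to 4-regular planar graphs, which is the
strongest form we know of. On the other side, the count can be found in
polynomial time when the treewidth is bounded \cite{CCM}, and Chen and Liu
\cite[Corollary C.8]{CL} have recently given a fully polynomial randomized
approximation scheme for all graphs.

So the leading digits of this number are within reach. What about the trailing
ones? The permanent is a natural model: Valiant \cite{V} showed that it is
hard modulo each odd prime, but easy modulo each fixed power of 2.

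The known reductions for Eulerian circuits do not answer the question. They
work modulo primes, but the primes grow with the input. Nor can one simply fix
the prime: in the graph which \cite{BW} builds for $p$, the number of circuits
is always a multiple of $p$, and information emerges only after an exact
division by a product of factorials.

Here we determine what happens for every fixed modulus $k$, and the answer is
not the same as for the permanent. If $k$ divides 8 the problem is easy. For
every other $k$ it is hard, already on simple 4-regular planar graphs. In
particular the last three binary digits can be written down almost at sight,
while the fourth is $\oplus$P-complete. The theorems of \cite{BW,Cr,GS}
follow as a corollary. Our reductions have linear size (quadratic, for planar
graphs), so they also locate the complexity of the problem on the exponential
scale.

Two different arguments are needed. Modulo 16 we convert Eulerian circuits
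into partitions of the edges of an auxiliary graph into a spanning tree and a
two-component forest, and then show that the parity of the number of these
partitions is hard. Such partitions are familiar from work on the $c_2$
invariant of Feynman graphs \cite{Y,HY}, and Panzer and Yeats \cite{PY} have
related both that invariant and partitions into spanning trees to the Martin
polynomial, which counts partitions into circuits. Their work is the closest
in spirit to our first step. Modulo an odd prime we build a gadget on three
strands which chooses between two connections, and use it to compute
permanents. Here we borrow the two basic four-ended gadgets of \cite{GS},
together with their way of removing crossings. The idea of combining a
modular reduction with isolation to get exponential lower bounds is taken from
Dell et al.\ \cite{D}.

Both arguments start from a 3-CNF formula $\varphi$ with $\ell$ clauses; we
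write $\#\varphi$ for the number of satisfying assignments to the variables
that occur in it. It will be convenient to have $\#\varphi$ available in two
standard disguises.

\begin{lemma}\label{lem:start}
From $\varphi$ one can construct in polynomial time:
\begin{itemize}
\item[(a)] a list of $4\ell$ triples of literals, such that precisely
$\#\varphi$ assignments make exactly one literal true in every triple;
\item[(b)] a square integer matrix $A$ with $O(\ell)$ non-zero entries, and an
integer $j\ge0$, such that $\per A=4^j\,\#\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), replace each clause $a\vee b\vee c$ by
\[
(z,u,a),\qquad (z,v,b),\qquad (u,v,w),\qquad (z,\bar c,w'),
\]
where $z,u,v,w,w'$ are new variables. Whatever the values of $a$ and $b$, the
first three triples have exactly one solution, and in it
$z=\bar a\wedge\bar b$. The last triple then has one solution if the clause is
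satisfied, and none otherwise. Part (b) is Valiant's reduction
\cite[Lemma 3.1]{V}, which uses a bounded number of entries for each
occurrence of a literal; see also \cite{D}.
\end{proof}

\section{Circuits, States, Gadgets and Signatures}

A \emph{graph} has no loops or multiple edges, while a \emph{multigraph} may
have both. As in \cite{BW}, a circuit has a direction but no starting point.
We write $\ec(G)$ for the number of Eulerian circuits of $G$. By the BEST
Theorem (see \cite[Section 2]{BW}), if $G$ is Eulerian with degrees $2d_v>0$,
then $\ec(G)$ is a multiple of $\prod_v(d_v-1)!$.

A \emph{transition} at a vertex is a pairing of the half-edges there, and a
\emph{state} is a choice of a transition at every vertex. A state divides the
edges into closed \emph{curves}. Let $T(G)$ be the number of states having
just one curve, so that $\ec(G)=2T(G)$. If we classify the states according to
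the partner of one fixed half-edge, then $T(G)$ becomes a sum of terms
$T(G')$, where in $G'$ the two partners have been detached from their vertex
and joined. We call this \emph{splitting}. Here and below, a term in which a
closed curve breaks away from the rest of the multigraph is zero and is
dropped.

A \emph{gadget} is a piece of a 4-regular multigraph, with some loose ends.
Each of its states pairs the loose ends by paths, and the \emph{signature} of
the gadget is the formal sum of these pairings, over the states with no closed
curve. Sometimes we give weights to the three transitions at a vertex. States
are then counted, in signatures and in $T$, with the product of their weights.
Evidently $T$ depends on a gadget only through its signature.

When gadgets are placed side by side and their facing ends are joined, the
signatures multiply, any closed curve counting as zero. (This is the diagram
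algebra of Brauer \cite{Br} with parameter 0.) With two ends on each side
there are three pairings: two parallel strands $I$, two crossing strands $X$,
and the pairing $U$ which joins the left ends to each other and the right ends
to each other. The first is the identity, and
\[
X^2=I,\qquad XU=UX=U,\qquad U^2=0 .
\]
An unweighted vertex has signature $J=I+X+U$. By induction we obtain two
formulas which underlie the gadgets of \cite{GS}:
\begin{equation}\label{eq:chain}
J^j=2^{j-1}(I+X+jU),\qquad (X+U)^j=X^j+jU\qquad (j\ge1).
\end{equation}

The next lemma is elementary, and we claim no novelty for it; divisibility
results of this kind are well known for the Martin polynomial (see \cite{PY}).

\begin{lemma}\label{lem:div}
\begin{itemize}
\item[(a)] If an Eulerian multigraph $G$ has at least three vertices of degree
at least $4$, then $T(G)$ is a multiple of $4$.
\item[(b)] If $G$ is a $4$-regular multigraph on five vertices, then
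$T(G)\equiv4\pmod 8$ if $G=K_5$, and $T(G)\equiv0\pmod8$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $G$ is 4-regular, has $n\ge3$ vertices, and is not simple.
Removing a vertex with a loop, or applying $J^2=2(I+X+2U)$ to the two ends of
a double edge, expresses $T(G)$ as twice a sum of terms $T(G')$, where each
$G'$ is 4-regular with $n-1$ or $n-2$ vertices.

A single vertex with two loops has $T=2$, so by splitting $T$ is even for
every non-empty 4-regular multigraph. No such multigraph on three vertices is
simple, so for these $T$ is a multiple of 4. Splitting reduces (a) to this
case.

It now follows that $8\mid T(G)$ in (b) unless $G$ is simple, that is,
$G=K_5$. Splitting a vertex of $K_5$ gives three copies of $K_4$ with a
perfect matching doubled. Each copy consists of two gadgets $J^2$ joined by
four edges. Both gadgets give the three pairings of those edges the weights
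$4,2,2$, and they give the 4 to different pairings. There is a single curve
just when the two chosen pairings differ, so each copy has
$T=8^2-(8+8+4)=44$. Hence $T(K_5)=132\equiv 4\pmod 8$.
\end{proof}

Recall that Mod$_k$P consists of the problems of deciding whether a given \#P
function is non-zero modulo $k$, and that $\oplus$P is Mod$_2$P. Deciding
whether $\#\varphi\not\equiv0\pmod k$ is complete for Mod$_k$P. Completeness
below is with respect to polynomial-time many-one reductions.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] For every graph $G$, the value of $\ec(G)$ modulo $8$ can be
computed in polynomial time.
\item[(ii)] Deciding whether $\ec(G)\not\equiv0\pmod{16}$ is
$\oplus$P-complete, even for $4$-regular planar graphs.
\item[(iii)] For each odd prime $p$, deciding whether
$\ec(G)\not\equiv0\pmod p$ is Mod$_p$P-complete, even for $4$-regular planar
graphs.
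\end{itemize}
Thus, unless ${\rm NP}={\rm RP}$, Eulerian circuits can be counted modulo a
fixed $k$ in polynomial time if and only if $k$ divides $8$.
\end{theorem}

The substance of the theorem lies in the following two reductions, which
occupy Sections \ref{sec:two} and \ref{sec:odd} respectively.

\begin{prop}\label{prop:two}
From $\varphi$ one can construct in polynomial time a $4$-regular graph $G$
with $\ec(G)\equiv8\,\#\varphi\pmod{16}$. One may require either that $G$ have
$O(\ell)$ vertices, or that it be planar with $O(\ell^2)$ vertices.
\end{prop}

\begin{prop}\label{prop:odd}
From $\varphi$ and an odd prime $p$ one can construct, in time polynomial in
$p$ and the size of $\varphi$, a $4$-regular graph $G$ and a non-zero residue
$c$ with $\ec(G)\equiv c\,\#\varphi\pmod p$. One may require either that $G$
have $O(p^2\ell)$ vertices, or that it be planar with $O(p^2\ell^2)$ vertices.
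\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i) we may assume that $G$ is Eulerian. If three vertices have degree at
least 4, then $8\mid\ec(G)$ by Lemma \ref{lem:div}. If some vertex has degree
at least 10, then $4!\mid\ec(G)$ by the BEST Theorem. In the remaining case
$G$ is a cycle or a subdivision of a multigraph with at most eight edges, and
we count directly.

Hardness in (ii) and (iii) is given by the two propositions. Membership is
immediate in (iii), and in (ii) it follows from the identity
Mod$_{16}{\rm P}=\oplus{\rm P}$ \cite{BG}. Finally, if $k$ does not divide 8
then it is a multiple of 16 or of an odd prime. So $\ec(G)$ modulo $k$
distinguishes $\#\varphi=0$ from $\#\varphi=1$, and a polynomial-time
algorithm for that task would imply ${\rm NP}={\rm RP}$ \cite{VV}.
\end{proof}

To recover \#P-completeness for 4-regular planar graphs, apply Proposition
\ref{prop:odd} with each of the first $3\ell$ odd primes. Their product
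exceeds $2^{3\ell}\ge\#\varphi$, so the residues determine $\#\varphi$.

The randomized Exponential Time Hypothesis (rETH) asserts that, for some
$\delta>0$, no bounded-error randomized algorithm decides 3-SAT on $n$
variables in time $2^{\delta n}$.

\begin{corollary}
Fix $k$ not dividing $8$. On $4$-regular graphs with $n$ vertices, $\ec(G)$
modulo $k$ can be computed in time $2^{O(n)}$, and on planar ones in time
$2^{O(\sqrt n)}$. Under rETH these bounds cannot be improved to $2^{o(n)}$ and
$2^{o(\sqrt n)}$. The lower bounds hold a fortiori for computing $\ec(G)$
exactly.
\end{corollary}

\begin{proof}
Under rETH, no randomized algorithm distinguishes $\#\varphi=0$ from
$\#\varphi=1$ in time $2^{o(\ell)}$ (Calabro et al.\ \cite{CIKP}, in the form
stated in \cite[Section 2]{D}). The lower bounds therefore follow from the two
propositions.

There are only $3^n$ states, which gives the first upper bound. For the
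second, colour the edges with $k$ colours, the colour of one edge being fixed.
Weight each colouring by the product, over the vertices, of the number of
transitions that pair equal colours. A state with $j$ curves contributes
$k^{j-1}$ to the total, which is thus congruent to $T(G)$ modulo $k$. Since
the weights are local, dynamic programming on planar separators \cite{LT}
finds the total in time $2^{O(\sqrt n)}$.
\end{proof}

\section{Trees, Forests, Switches and the Modulus 16}\label{sec:two}

We shall make repeated use of a familiar parity relation. Take a 4-regular
multigraph, possibly with loose ends, and prescribe directions for some of its
edges or ends. For a state $\tau$, let $f(\tau)\in\mathbb F_2$ be the parity
of the number of ways to direct the curves and paths of $\tau$ in accordance
with the prescription. If $\tau_0,\tau_1,\tau_2$ use the three different
transitions at one vertex and agree elsewhere, then
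\begin{equation}\label{eq:three}
f(\tau_0)+f(\tau_1)+f(\tau_2)=0 .
\end{equation}
Indeed, an orientation of the edges is compatible with two of the transitions
at the vertex if two edges enter it, and with none otherwise. In particular,
when there are no loose ends and just one edge is prescribed, we see that
(\ref{eq:three}) holds for the indicator of having a single curve.

Call a connected graph $H=(V,E)$ with three distinct vertices $r,s,t$
\emph{tight} if $|E|=2|V|-3$, these three vertices have degree at least 2, and
all others have degree at least 3. Call it \emph{flat} if it is also drawn in
the plane with $r,s,t$ on a common face. Let $N(H)$ be the number of sets
$S\subseteq E$ such that $E\setminus S$ is a spanning tree and $(V,S)$ is a
forest with two components, one containing $s$ and $t$ and the other
containing $r$.

\begin{lemma}\label{lem:medial}
From a tight graph $H$ one can construct in polynomial time a $4$-regular
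graph $G$ on $|E|+5$ vertices with $T(G)\equiv4N(H)\pmod8$. If $H$ is flat
then $G$ is planar.
\end{lemma}

\begin{proof}
We start with the medial construction, whose connection with spanning trees
goes back to Kotzig \cite{K}. For each $u\in V$ take a circle $C_u$, and mark
on it one point for each edge at $u$. In the flat case the marks follow the
order of the drawing; otherwise their order is arbitrary. Identifying the two
marks of each edge gives a 4-regular multigraph $M$ with vertex set $E$.

Number the transitions at each vertex of $M$ as $0,1,2$, where 0 follows the
two circles. For $S\subseteq E$ let $\tau_S$ be the state which uses 1 on $S$
and 0 elsewhere. Each curve of $\tau_S$ stays within the circles of one
component of $(V,S)$. If $S$ is a forest then each component carries exactly
one curve, because changing the transition at a vertex where two different
curves meet fuses them.

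Cut one arc of each of $C_r,C_s,C_t$, producing loose ends $r',r''$, $s',s''$
and $t',t''$. Let $B$ be the graph on $\{1,\dots,5\}$ in which numbers
differing by 1 or 2 are adjacent; it is $K_5$ without the edges $14$, $15$ and
$25$. Form $G$ by attaching $s',s''$ to vertex 1, $r'$ to 2, $r''$ to 4, and
$t',t''$ to 5.

Then $G$ is 4-regular. It is simple, since two edges of $H$ share at most one
vertex, every circle has at least two marks, and every circle with only two
marks has been cut. In the flat case, take the three cut arcs on the face of
$M$ that corresponds to the face of $H$ containing $r,s,t$. The graph $B$ is a
strip of three triangles with boundary $1,2,4,5,3$, so it, or its mirror
image, can be attached inside that face.

We define two functions on the states of $M$. Let $g(\tau)=1$ if $\tau$ has a
single curve in the uncut multigraph. Let $f(\tau)=1$ if, after cutting,
$\tau$ has no closed curve and each of its three paths joins
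$\{r',s',s''\}$ to $\{r'',t',t''\}$. Otherwise the functions are 0. Both
satisfy (\ref{eq:three}); for $f$, direct the first three ends inwards and the
other three outwards.

Now classify the states of $G$ by their restriction $\tau$ to $M$. If $\tau$
has a closed curve after cutting, it contributes nothing to $T(G)$. Otherwise
its three paths complete $B$ to a 4-regular multigraph $B_\tau$ on five
vertices, and it contributes $T(B_\tau)$. We have $B_\tau=K_5$ precisely when
the paths supply $14$, $15$ and $25$, that is, when $f(\tau)=1$ and $r'$ is
not joined to $r''$. Given that $f(\tau)=1$, the latter condition is
equivalent to $g(\tau)=1$. So Lemma \ref{lem:div}(b) gives
\[
T(G)\equiv4\sum_\tau f(\tau)g(\tau)\pmod8 .
\]

Use (\ref{eq:three}) to eliminate transition 2. This writes $f(\tau)$ as the
sum of $f(\tau_S)$ over all $S$ such that $\tau_S$ agrees with $\tau$ wherever
$\tau$ uses 0 or 1, and likewise for $g$. Consider how often a product
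$f(\tau_S)g(\tau_{S'})$ then occurs in the sum over $\tau$. There are two
choices for $\tau$ at each vertex of $M$ where $S$ and $S'$ agree, and one at
each vertex where they differ. Hence
\[
\sum_\tau f(\tau)g(\tau)\equiv
\sum_{S\subseteq E}f(\tau_S)\,g(\tau_{E\setminus S})\pmod2 .
\]

Suppose that the term for $S$ is 1. Then $(V,E\setminus S)$ is connected, so
$|S|\le|V|-2$ and $(V,S)$ has at least two components. Each component contains
one of $r,s,t$, since otherwise it would carry a closed curve. Neither $s$ nor
$t$ is the only one of the three in its component, since its two loose ends
would then be joined. So there are exactly two components, one containing $s$
and $t$ and the other containing $r$. Counting edges, $S$ is a forest and
$E\setminus S$ is a tree.

Conversely, let $S$ be counted by $N(H)$. Then $g(\tau_{E\setminus S})=1$, and
$\tau_S$ has two curves. Cutting turns one into a path from $r'$ to $r''$, and
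the other into two paths from $\{s',s''\}$ to $\{t',t''\}$. Thus
$f(\tau_S)=1$, and the last sum equals $N(H)$.
\end{proof}

For example, if $H$ is a triangle then $N(H)=1$ and $G$ is the square
antiprism, which has $T=2932\equiv4\pmod8$.

We approach $N(H)$ through an intermediate problem. A \emph{switch} is a set
of \emph{ports} with two perfect matchings, called its \emph{settings}. It is
\emph{round} if the two settings together form one cycle, of length at least
4. A \emph{network} $\Pi$ consists of two or more disjoint switches and a
perfect matching of all their ports, whose pairs are called \emph{wires}; we
require the wires to connect the switches. Once a setting is chosen for each
switch, the settings and wires form closed curves. Let $\sigma(\Pi)$ be the
number of choices that give a single curve. A network of round switches is
\emph{plane} if the switches are drawn as disjoint discs, with their ports
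around the boundary in the order of their cycles, and the wires run outside
the discs without crossing.

\begin{lemma}\label{lem:network}
From $\varphi$ one can construct in polynomial time a network $\Pi$ of round
switches with $\sigma(\Pi)\equiv\#\varphi\pmod2$. One may require either that
$\Pi$ have $O(\ell)$ ports, or that it be plane with $O(\ell^2)$ ports.
\end{lemma}

\begin{proof}
Use the triples of Lemma \ref{lem:start}(a). Take a directed main circle, and
one more directed circle for each triple. The circle of a triple meets the
main circle at three \emph{sites}, one for each literal. These come
consecutively in the order $1,2,3$ along the main circle, and in the order
$3,2,1$ along the other. At each site cut both circles, creating four ports;
the remaining arcs are the wires. A site is \emph{off} if both circles are
repaired, and \emph{on} if the incoming end of each is joined to the outgoing
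end of the other. All the sites of one variable form one switch. Its settings
correspond to the two truth values, and in each a site is on just when its
literal is true.

If no site of a triple is on, its circle is a separate curve. If exactly one
is on, its circle is spliced into the main circle. If more are on, let $i<j$
be two of them with none on in between. Following the main circle from $i$ to
$j$, and the other circle from $j$ to $i$, we close a separate curve.
Therefore $\sigma(\Pi)=\#\varphi$.

The two settings of a switch form one 4-cycle for each site. We merge these
cycles by a device similar to the exclusive-or gadgets used for Hamilton
cycles \cite{Pl}. Take a pair $uv$ of the first setting in one cycle, and a
pair $u'v'$ of the second setting in another. Add two ports $w,w'$ to the
switch, and join them by a wire. Replace $uv$ by $uw,w'v$, and $u'v'$ by
$u'w,w'v'$. Under either setting this merely lengthens a curve, but the two
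cycles have become one. After $O(\ell)$ such steps all the switches are round.

For the plane version, draw the switches as discs and the wires with
$O(\ell^2)$ crossings. Replace each crossing by a round switch with four
ports, whose settings are the two non-crossing pairings. By (\ref{eq:three}),
no such replacement changes the parity of $\sigma(\Pi)$.
\end{proof}

\begin{lemma}\label{lem:forest}
From a network $\Pi$ of round switches one can construct in polynomial time a
tight graph $H$, of size linear in the number of ports, with
$N(H)\equiv\sigma(\Pi)\pmod2$. If $\Pi$ is plane then $H$ is flat.
\end{lemma}

\begin{proof}
Choose a wire $st$ joining two different switches. If $\Pi$ is plane, place a
\emph{root} in each of its faces, and choose a spanning tree of $\Pi$ that
contains $st$. Call the wires outside this tree \emph{gates}; by planar
duality they correspond to a spanning tree on the roots. If $\Pi$ is not
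plane, take a single root, regarded as lying beside every wire, and no gates.
In both cases let $r$ be a root beside $st$.

The graph $H$ consists of the ports, the roots, and the following.
\begin{enumerate}
\item For each switch, the edges of its cycle. We call the ports on the cycle
alternately \emph{odd} and \emph{even}, and join each even port to a root
beside its wire.
\item For each wire $uv$ other than $st$ and the gates, a new vertex joined to
$u$, to $v$, and to a root beside the wire.
\item For each gate $uv$, with roots $\rho,\rho'$ on its two sides, the edge
$\rho\rho'$ and two new vertices, one joined to $u,\rho,\rho'$ and the other
to $v,\rho,\rho'$.
\end{enumerate}
The wires themselves are not edges of $H$. With $P$ ports and $R$ roots there
are $R-1$ gates, and
\[
|V|=\tfrac32P+2R-2,\qquad |E|=3P+4R-7=2|V|-3 .
\]
The graph is simple and connected. The ports $s,t$ have degree at least 2, and
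the other ports and the new vertices have degree at least 3. So does each
root: in the plane case it lies beside a gate, and otherwise it is joined to
all the even ports. Thus $H$ is tight.

In the plane case, put the new vertices on their wires, and let $\rho\rho'$
pass between the two new vertices of its gate. The edges at a root form a star
within its face, so there are no crossings. The star at $r$ divides its face
into sectors, and the sector which borders the erased wire $st$ has $r,s,t$ on
its boundary. Thus $H$ is flat.

We evaluate $N(H)$ by a form of the Matrix-Tree Theorem. Associate with each
vertex $u\ne r$ a vector of four variables $u=(u_1,u_2,u_3,u_4)$, and with $r$
the zero vector. Work with commutative polynomials over $\mathbb F_2$, modulo
the squares of the variables; then every linear form has square zero. For
vectors $a,b$ of linear forms, put
\[
Q(a)=a_1a_2+a_3a_4,\qquad
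\langle a,b\rangle=a_1b_2+a_2b_1+a_3b_4+a_4b_3,\qquad
[a]=a_1a_2a_3a_4 ,
\]
so that $Q(a+b)=Q(a)+\langle a,b\rangle+Q(b)$. Write $\int_z F$ for the
coefficient of $z_1z_2z_3z_4$ in $F$, which is a polynomial in the other
variables, and $\int F$ for the coefficient of the product of all the
variables. We claim that
\begin{equation}\label{eq:integral}
N(H)\equiv\int s_1t_2\prod_{uv\in E}Q(u+v)\pmod2 .
\end{equation}
For a set $D$ of pairs of vertices, the coefficient of $\prod_{u\ne r}u_i$ in
$\prod_{uv\in D}(u_i+v_i)$ is zero unless $|D|=|V|-1$. In that case it is the
determinant of the reduced incidence matrix, which is 1 just when $D$ is a
spanning tree. Expand (\ref{eq:integral}), letting $S$ be the set of edges
that take the first term of $Q$. The contribution of $S$ is 1 just when
$E\setminus S$ is a spanning tree and $S$ becomes one on adding a new edge
$sr$, and also on adding a new edge $tr$. These are the sets counted by
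$N(H)$.

Direct multiplication shows that, for any vectors of linear forms,
\begin{equation}\label{eq:basic}
Q(z)^2=0,\qquad Q(z)\,z_i\,\langle z,b\rangle=[z]\,b_i,\qquad
Q(z)\langle z,a\rangle\langle z,b\rangle=[z]\langle a,b\rangle .
\end{equation}
Now let $z$ be a vertex other than $r$, and let $a,b,c$ be vectors not
involving its variables. The substitution $z\mapsto z+c$ does not change
$\int_z$. Collecting the terms of degree four in $z$, we obtain
\begin{align}
\int_z Q(z+a)\,Q(z+b)\,z_i&=a_i+b_i,\label{eq:a}\\
\int_z Q(z+a)\,Q(z+b)\,Q(z+c)&=\langle a+c,\,b+c\rangle,\label{eq:b}\\
\int_z [z+c]\,F(z)&=F(c).\label{eq:c}
\end{align}
(For the last two, substitute $z\mapsto z+c$ first.)

We use these to eliminate the vertices in (\ref{eq:integral}), beginning with
the new ones. By (\ref{eq:b}), a wire of type 2 with root $\rho$ leaves the
factor $\langle u+\rho,v+\rho\rangle$. By (\ref{eq:b}) and (\ref{eq:basic}), a
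gate leaves
\[
Q(\rho+\rho')\,\langle u+\rho,\rho+\rho'\rangle\,
\langle v+\rho,\rho+\rho'\rangle=[\rho+\rho']\,\langle u+\rho,v+\rho\rangle .
\]
Next eliminate the roots other than $r$, working inwards from the leaves of
the tree of gates. By (\ref{eq:c}), each is replaced by its parent, and so
ultimately by $r=0$. What remains is
\[
\int s_1t_2\prod_{\text{wires }uv\ne st}\langle u,v\rangle
\prod_{u\text{ even}}Q(u)\prod_{\text{cycle edges }uv}Q(u+v).
\]

Call the labels 1 and 2 \emph{mates}, and likewise 3 and 4. The expression
$s_1t_2\prod\langle u,v\rangle$ is the sum of the monomials
$\prod_u u_{\lambda(u)}$, over all labellings $\lambda$ of the ports in which
the ends of every wire have mated labels and $\lambda(s)=1$. Fix such a
labelling. By (\ref{eq:a}), eliminating an odd port $u$ with cycle neighbours
$v,v'$ leaves $v_{\lambda(u)}+v'_{\lambda(u)}$. So each odd port selects one
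of its two neighbours and passes its label on. An even port $v$ already
carries the factor $Q(v)v_{\lambda(v)}$, of degree three. It therefore
contributes 1 if it is selected exactly once and receives the mate of
$\lambda(v)$, and 0 otherwise. In a surviving term, then, the selections form
a perfect matching of each cycle, that is, a setting of each switch.

Hence (\ref{eq:integral}) counts, modulo 2, the ways to choose settings and to
label the ports so that consecutive labels on every curve are mates and
$\lambda(s)=1$. Curves have even length, so the curve through $s$ has one such
labelling and every other curve has four. Only the choices with a single curve
survive modulo 2, and $N(H)\equiv\sigma(\Pi)$.
\end{proof}

Applying Lemmas \ref{lem:network}, \ref{lem:forest} and \ref{lem:medial} in
turn gives $T(G)\equiv4\,\#\varphi\pmod8$, with the required bounds on size.
This proves Proposition \ref{prop:two}.

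\section{Forks, Permanents and Odd Primes}\label{sec:odd}

We first allow weights, and work over the integers. Consider gadgets with
three ends on each side, numbered $1,2,3$, and write 1 for three parallel
strands. Let $X_i$ and $U_i$ act as $X$ and $U$ on the two strands other than
$i$, leaving strand $i$ alone. Then $E_i(\alpha)=1+\alpha U_i$ is the
signature of a single vertex with weights $1,0,\alpha$, and its inverse is
$E_i(-\alpha)$.

Let $u_i$ be the diagram with three ends on the left and one on the right, in
which left end $i$ runs through and the other two are joined. Let $\bar u_i$
be its mirror image. Then $U_i=u_i\bar u_i$, while $\bar u_iu_j$ is a single
strand if $i\ne j$ and is zero if $i=j$.

\begin{lemma}\label{lem:fork}
For each integer $a$ there is a gadget with signature $X_2+U_2+2aU_3$,
consisting of nine vertices with weights of the form $1,0,\alpha$, where
$\alpha\in\{\pm1,\pm a\}$.
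\end{lemma}

\begin{proof}
Put $\xi=u_1-u_2$ and $\eta=\bar u_1+\bar u_2$. Then $\eta\xi=0$,
$\bar u_3\xi=0$ and $\eta u_3=2$. We have
\[
W(\alpha):=E_2(-1)E_1(\alpha)E_2(1)=1+\alpha\,\xi\eta ,
\]
and consequently
\[
W(-1)\,E_3(-a)\,W(1)\,E_3(a)
=(1-\xi\eta)\bigl(1+\xi(\eta+2a\bar u_3)\bigr)=1+2a\,\xi\bar u_3 .
\]
Since $E_2(1)\xi=u_1$, multiplying on the left by $E_2(1)$ gives
$1+U_2+2a\,u_1\bar u_3$. Finally multiply on the left by $X_2$, which only
permutes the ends, and use $X_2U_2=U_2$ and $X_2u_1=u_3$.
\end{proof}

We call this gadget a \emph{fork} with parameter $a$. Every term of its
signature reconnects exactly two strands: either strands 1 and 3, with total
weight 2, or strands 1 and 2, with total weight $2a$. Given circles $x,y,z$,
to insert a fork $(x;y,z)$ is to cut a short piece from each and put strands
$1,3,2$ in their respective places. The circles need not be distinct, but all
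the pieces must be disjoint.

Forks let us count spanning trees which take one edge from each of some given
pairs. Such a count is a mixed discriminant of matrices of rank two, a type of
quantity known to be \#P-hard \cite{Gu}. We need the following explicit
version.

\begin{lemma}\label{lem:perm}
Let $A$ be a $q\times q$ integer matrix with $m$ non-zero entries and no zero
row or column. One can construct in polynomial time a weighted $4$-regular
multigraph $\Gamma$, with $18m$ vertices each having weights of the form
$1,0,\alpha$, such that $T(\Gamma)=2^{2m+q}\per A$.
\end{lemma}

\begin{proof}
Take a circle $x$, and a circle for each column. Consider a row whose non-zero
entries are $a_1,\dots,a_j$, lying in the columns with circles
$y_1,\dots,y_j$. Add new circles $c_1,\dots,c_j$ and $z_1,\dots,z_{j-1}$, and
put $z_0=z_j=x$. For each $i$ insert a fork $(c_i;z_{i-1},z_i)$ with parameter
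1, and a fork $(x;c_i,y_i)$ with parameter $a_i$. After treating all rows we
have $2m+1$ circles and $2m$ forks.

Choosing a term at each fork gives $2m$ reconnections, which we regard as the
edges of a multigraph on the set of circles. If this is a tree, each
reconnection in turn fuses two different curves, and a single curve results.
If not, it is disconnected and there are several curves. So $T(\Gamma)$ is
$2^{2m}$ times the weighted number of spanning trees taking one edge from each
fork, where the two edges of a fork have weights 1 and its parameter.

Look at the two forks of an entry $a_i$. If the second chooses $xc_i$, then
$c_i$ has degree two, and the pair acts as an edge from $x$ to $z_{i-1}$ or to
$z_i$, each with weight 1. If the second chooses $xy_i$, then $c_i$ is a leaf
attached in one of two ways, and the pair acts as an edge from $x$ to $y_i$
with total weight $2a_i$. Thus each entry selects one of $z_{i-1},z_i,y_i$,
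and we have a tree just when $x$ is never selected and all the other circles
$z$ and $y$ are selected once each.

In a row with $j$ entries, the $j-1$ circles $z$ leave exactly one entry to
select its column. This can be any entry: those before it must then select
$z_i$, and those after it $z_{i-1}$. The weighted number of trees is therefore
$\per(2A)=2^q\per A$.
\end{proof}

To get rid of multiple edges at the end we need two particular graphs. Let
$C_n^2$ be the square of the $n$-cycle. For even $n\ge6$ it is an antiprism,
and so is 4-regular and planar. The following values are recorded in
\cite{OEIS}; we include a derivation.

\begin{lemma}\label{lem:anti}
$T(C_6^2)=372$ and $T(C_8^2)=2932$. In particular, no odd prime divides both.
\end{lemma}

\begin{proof}
Let $Z$ be the cyclic permutation of the three strands for which $Zu_1=u_2$,
$Zu_2=u_3$, $Zu_3=u_1$, and put $\Theta=(1+X_3+U_3)Z$. Joining the left ends
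of $\Theta^n$ to its right ends gives $C_n^2$. For a pairing $D$ of the six
ends, let $\cl D$ be 1 if this closure is a single curve and 0 otherwise. Let
$\tr D$ be the trace of left multiplication by $D$ on the span of
$u_1,u_2,u_3$.

If $D$ is not a permutation then it is some $u_i\bar u_j$, and $\cl D=\tr D$.
If it is a permutation then $\tr D$ counts its fixed points, and checking the
three cycle types gives
$\cl D-\tr D=\frac23+\frac13\operatorname{sgn}D-\frac43\tr D$. The
permutations occurring in $\Theta^n$ make up $((1+X_3)Z)^n$. There are $2^n$
of them, and half are even. On the span of the $u_i$, the eigenvalues of
$(1+X_3)Z$ are $2,-1,0$, and those of $\Theta$ are $1\pm\sqrt3$ and $0$. Hence
\[
T(C_n^2)=(1+\sqrt3)^n+(1-\sqrt3)^n-\tfrac13\bigl(2^{n+1}+4(-1)^n\bigr).
\]
This is $416-44$ for $n=6$ and $3104-172$ for $n=8$. The two values have
greatest common divisor 4.
\end{proof}

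\begin{proof}[Proof of Proposition \ref{prop:odd}]
Let $A$ be the matrix of Lemma \ref{lem:start}(b). If it has a zero row or
column, replace it by a fixed matrix of permanent zero which does not. Lemma
\ref{lem:perm} gives $\Gamma$, with $O(\ell)$ vertices, for which $T(\Gamma)$
is a known power of 2 times $\#\varphi$. Draw $\Gamma$ in the plane with
$O(\ell^2)$ crossings, arranging the edges at each vertex so that the crossing
transition has weight zero. Each vertex is then a plane gadget of signature
$I+\alpha U$, and each crossing is a gadget of signature $X$.

We simulate these modulo $p$ by the chains of \cite{GS}. By (\ref{eq:chain})
and Fermat's little theorem, $J^p\equiv I+X$. A quarter turn exchanges $I$ and
$U$, so we have an unweighted plane gadget with $p$ vertices and signature
congruent to $X+U$. By (\ref{eq:chain}) again, a chain of $p$ of these has
signature congruent to $X$. A chain of $j$ of them, where $j$ is even,
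$2\le j\le2p$ and $j\equiv\alpha\pmod p$, has signature congruent to
$I+\alpha U$. Substitute such chains for all the vertices of $\Gamma$, and, if
a planar graph is wanted, for all the crossings too. We obtain an unweighted
4-regular multigraph $\Gamma'$ of the required size with
$T(\Gamma')\equiv T(\Gamma)\pmod p$.

Finally, choose $Y\in\{C_6^2,C_8^2\}$ with $p\nmid T(Y)$. Cutting one edge of
$Y$ gives a plane gadget with two loose ends, attached at different vertices,
whose signature is $T(Y)$ times a single strand. Insert a copy into every edge
of $\Gamma'$. The result $G$ is simple and 4-regular, and is planar if
$\Gamma'$ is. Moreover $\ec(G)=2\,T(Y)^{|E(\Gamma')|}\,T(\Gamma')$, which
modulo $p$ is a known non-zero multiple of $\#\varphi$.
\end{proof}

\noindent
{\bf Remark}

If a circuit is identified with its reverse, as in \cite{GS}, the count is $T$
rather than $\ec$, and the easy moduli are 1, 2 and 4. The change from easy to
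hard then occurs at 8, the first modulus to which Lemma \ref{lem:div}(a) does
not apply. Our exponential lower bounds assume the randomized form of the
Exponential Time Hypothesis, because they pass through formulas with at most
one solution. We leave open whether the deterministic form suffices for a
fixed modulus.

\end{document}
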